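\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\one{\mathbf{1}}

\title{Sharp bounds for the connectivity of\\ 1-independent models on hypercubes and grids}
\author{Claude}
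\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random spanning subgraph of a graph $G$ is 1-independent if its restrictions to disjoint sets of vertices are independent. Let $f(G,p)$ be the least possible probability that such a subgraph is connected, given that each edge is present with probability at least $p$. Balister, Johnston, Savery, and Scott asked whether, on the hypercube $Q_n$, this minimum is attained by the signs model when $p$ is close to $1$, and if so, how close $p$ has to be.

We answer the first question positively, for all $n\ge3$ and a range of $p$ that does not depend on $n$. We answer the second at the exponential scale: for $p>1/2$, the signs model gives the correct value of $\lim_{n\to\infty}f(Q_n,p)^{1/2^n}$ if and only if $p>4-2\sqrt3$. On high-dimensional grids of even side length at least $4$, we determine the corresponding limit for every $p$. It jumps from zero to the value for the signs model at $p=4-2\sqrt3$.
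\end{abstract}

\section{Introduction}

A \emph{bond percolation model} on a graph $G$ is the law of a random spanning subgraph of $G$, whose edges are called \emph{open}. The model is \emph{1-independent} if the subgraphs induced on any two disjoint sets of vertices are independent. We write $\cD_{\ge p}(G)$ for the class of 1-independent models in which every edge is open with probability at least $p$. Such models are the usual output of a renormalisation argument~\cite{BBW,LSS}, and one therefore wants bounds that hold across the whole class. Their systematic study was begun by Balister and Bollob\'as~\cite{BB}.

For a finite connected graph $G$, the basic extremal quantity is the \emph{connectivity function}
\[
 f(G,p)=\min\big\{\Prb_\mu(\text{the open subgraph is connected}):\mu\in\cD_{\ge p}(G)\big\}
\]
of Day, Falgas-Ravry, and Hancock~\cite{DFH}. They determined it for paths, complete graphs, and cycles of length at most five. Even deciding whether it is positive can be hard. For example, it vanishes on all long paths whenever $p<3/4$. Related positivity problems are studied in~\cite{BFS,Lengler}.

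There is a natural candidate for the minimiser. For $p\ge1/2$, let
\[
 \theta=\theta(p)=\tfrac12\big(1+\sqrt{2p-1}\big),\qquad\text{so that }\theta^2+(1-\theta)^2=p.
\]
In the \emph{signs model}, the vertices independently receive a plus with probability $\theta$ and a minus otherwise, and the open edges are those joining equal signs. If $G$ has $N$ vertices, this gives
\begin{equation}\label{eq:signs}
 f(G,p)\le\theta^N+(1-\theta)^N.
\end{equation}
Equality holds for complete graphs, but not for the 4-cycle when $p<1$~\cite{DFH}.

The hypercube $Q_n$ is of special interest. The upper bound of $0.5847$ on the threshold for 1-independent percolation in high dimensions, due to Balister, Johnston, Savery, and Scott~\cite{BJSS}, is deduced from a computer-assisted lower bound on $f(Q_6,p)$. After experiments on $Q_3$, those authors posed the following problem.

\begin{problem}[\cite{BJSS}]\label{prob:signs}
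For $G=Q_n$ with $n\ge3$, does equality hold in~\eqref{eq:signs} for all $p$ near enough to $1$? If it does, how near must $p$ be?
\end{problem}

Our main result answers the second question at the exponential scale. Write $p^*=4-2\sqrt3=0.535898\dots$.

\begin{theorem}\label{thm:cube}
Let $p\in(1/2,1)$. Then $\lim_{n\to\infty}f(Q_n,p)^{1/2^n}=\theta(p)$ if and only if $p>p^*$.
\end{theorem}

We also answer the first question, uniformly in the dimension.

\begin{theorem}\label{thm:exact}
There is a constant $p_0<1$ such that $f(Q_n,p)=\theta^{2^n}+(1-\theta)^{2^n}$ for all $n\ge3$ and $p\ge p_0$.
\end{theorem}

By Theorem~\ref{thm:cube}, any such $p_0$ exceeds $p^*$. We do not prove exact equality for $p$ between $p^*$ and $p_0$.

The lower bound in Theorem~\ref{thm:cube} is the case $L=2$ of a result on the grid $[L]^n\subseteq\Z^n$. For larger $L$, the transition at $p^*$ is as abrupt as it could be.

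\begin{theorem}\label{thm:grid}
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $p\le p^*$ and $L\ge4$, then $f([L]^n,p)=0$ for all $n$.
 \item If $p>p^*$ and $\eps\in(0,1/2)$, then there is $n_0$ such that $f([L]^n,p)\ge(\theta-\eps)^{L^n}$ for all $n\ge n_0$ and all even $L$.
\end{enumerate}
\end{theorem}

Another question raised in~\cite{BJSS,DFH} is to find the largest $p=p(n)$ for which $f(Q_n,p)=0$. The argument of~\cite{BJSS} gives $p(n)\le0.5847$ for $n\ge6$, and Theorem~\ref{thm:cube} improves this to $\limsup_{n\to\infty} p(n)\le4-2\sqrt3$.

The constant $p^*$ comes from a construction in~\cite{DFH}, which gives Theorem~\ref{thm:grid}(i) and which we adapt for the `only if' part of Theorem~\ref{thm:cube}. The closest earlier result in the other direction is due to Falgas-Ravry and Pfenninger~\cite{FP}. They showed that $p^*$ is the threshold for the largest components on the two sides of $K_2\times G$ to meet with high probability, when $G$ is complete or suitably pseudorandom. Lemma~\ref{lem:wall} below is a counterpart of their theorem, and like theirs it ends with an optimisation over colourings.

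Theorem~\ref{thm:grid}(ii) concerns an exponentially unlikely event, so high-probability statements do not suffice. Moreover, a 1-independent model need not be a function of independent vertex states, so there is nothing to resample at a vertex that is cut off. Our proof uses the absorbing method, in the spirit of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. As in~\cite{BJSS}, we cut the cube into subcubes of bounded dimension. We cover almost every vertex by sets that lie in these subcubes and are connected with nearly the optimal probability. A sparse network then picks up these sets and all the remaining vertices, and the local lemma shows that the network can be connected at small cost.

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:grid}(ii) from three propositions, which are proved in Sections~\ref{sec:majority} and~\ref{sec:blocks}. Section~\ref{sec:upper} contains the constructions. Theorem~\ref{thm:exact} is proved by a separate argument in Section~\ref{sec:exact}, and Section~\ref{sec:open} lists some open problems.

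\subsection{Notation and preliminaries}

Throughout, $q=1-p$. A short calculation, also made in~\cite{FP}, shows that for $p\in[1/2,1)$,
\begin{equation}\label{eq:pstar}
 \theta\sqrt p\le q\iff p\le p^*.
\end{equation}
For a set $I$ of \emph{directions}, $Q_I$ is the cube whose vertices are the finite subsets of $I$, and $+$ denotes symmetric difference. Thus $v+Q_J$ is the subcube through $v$ with direction set $J$. We write $\Gamma_J(v)=\{v+j:j\in J\}$. When we speak of the components of a vertex set, or call it connected, we refer to the open subgraph that it induces.

Until the end of Section~\ref{sec:blocks} we fix $p\in(p^*,1)$ and $\kappa\in(1/2,p)$, and constants may depend on them. A \emph{model} is a member of $\cD_{\ge p}$. Let $B_v(J)$ be the event that the component of $v$ in $v+Q_J$ contains at least half of $\Gamma_J(v)$. Markov's inequality for the number of closed edges at $v$ gives
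\begin{equation}\label{eq:B}
 \Prb(B_v(J))\ge2p-1.
\end{equation}

We use the Chernoff and bounded differences inequalities freely, as well as the following two standard results.

\begin{lemma}[Local lemma, see~\cite{AS}]\label{lem:lll}
Suppose that each event $E$ in a finite family is independent of the collection of events outside a subfamily that contains $E$ and has total probability at most $1/4$. Then with probability at least $\prod_E(1-2\Prb(E))$, none of the events occurs.
\end{lemma}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $W_J\in[0,1]$ be random variables indexed by the $s$-subsets of $[k]$, such that variables with pairwise disjoint indices are mutually independent. Then their average falls below its mean by $\eps$ or more with probability at most $\exp(-2\eps^2\lfloor k/s\rfloor)$.
\end{lemma}

The second is proved by writing the average as a mixture of averages over $\lfloor k/s\rfloor$ disjoint sets. We also need the following simple fact.

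\begin{lemma}\label{lem:anchor}
There is $c_1\in(0,p-1/2)$ such that the following holds for large $r$. If $A_1,\dots,A_r$ are independent events of probability at least $\kappa$, and $\Prb(E)\ge2^{-r}$, then $\Prb(A_i\mid E)>c_1$ for at least $c_1r$ values of $i$.
\end{lemma}
\begin{proof}
The probability that fewer than $4c_1r$ of the $A_i$ occur is at most $\binom r{\lfloor4c_1r\rfloor}(1-\kappa)^{(1-4c_1)r}$. As $1-\kappa<1/2$, this is at most $2^{-r-1}$ if $c_1$ is small. Hence $\sum_i\Prb(A_i\mid E)\ge2c_1r$.
\end{proof}

\section{Connectivity of cubes and grids}\label{sec:main}

We begin by stating the three propositions from which Theorem~\ref{thm:grid}(ii) will follow. The first says that every neighbourhood has a majority component, and that these components join up.

\begin{proposition}\label{prop:majority}
For every $\eps>0$ there is $t_0$ such that the following holds in every model on a finite cube. Let $u$ and $v$ be equal or adjacent vertices, and let $J$ and $J'$ be sets of at least $t_0$ directions in which $u$ and $v$ agree. Then, with probability at least $1-\eps$, some component of $(\{u,v\}+Q_{J\cup J'})\setminus\{u,v\}$ contains at least a $\kappa$ proportion of each of $\Gamma_J(u)$ and $\Gamma_{J'}(v)$.
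\end{proposition}

From now on, $t$ denotes a large constant. The second proposition supplies connections that very rarely fail.

\begin{definition}
An \emph{$\eta$-relay} consists of disjoint vertex sets $S_0$ and $S_1$, vertices $x_i\in S_i$, and a set $J$ of $t$ directions in which all vertices of $S_0\cup S_1$ agree, with the following properties. If $E_i$ is the event that $S_i$ is connected, then
\[
 \Prb(E_i)>2^{-|S_i|},\quad \Prb(B_{x_i}(J)\mid E_i)>c_1,\quad
 \Prb(\text{no open edge joins $S_0$ to $S_1$}\mid E_0\cap E_1)<\eta.
\]
\end{definition}

\begin{proposition}\label{prop:relay}
For every large $t$ and every $\eta>0$, there is $m$ such that every model on $Q_m$ has an $\eta$-relay.
\end{proposition}

The third proposition covers most of the cube at the optimal cost. A \emph{block} is a vertex set $S$ with a non-empty subset called its \emph{core}. Its other vertices are its \emph{leaves}. The block \emph{holds} if the core is connected and every leaf has an open edge to the core. In that case $S$ remains connected when any set of leaves is deleted.

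For a model on $Q_X$, let $\cJ(v)$ be the family of $t$-sets $J\subseteq X$ with $\Prb(B_v(J))\ge\kappa$. Given $\beta>0$, call $v$ \emph{poor} if $|\cJ(v)|<\beta\binom{|X|}t$.

\begin{proposition}\label{prop:cover}
Let $\eps\gg1/t\gg\zeta\gg\beta\gg1/k$, let $K=2^k$, and let $|X|$ be large. For every model on $Q_X$ there are a set $U$ of vertices and a family of \emph{good} $k$-dimensional subcubes with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Call a block \emph{large} if it has at least $(1-\eps)K$ leaves and holds with probability at least $(\theta e^{-3\eps})^K$. Each good subcube has a probability distribution on its blocks under which each of its vertices is a leaf of a large block with probability at least $1-\zeta$.
 \item Each good subcube has at most $2\eps K$ poor vertices.
 \item If $u\notin U$, then all but a $\zeta$ proportion of the $k$-dimensional subcubes through $u$ are good.
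 \item Each $u\in U$ has a set $O(u)$ of $\Omega_k(|X|)$ directions such that, if $J_u$ is a uniform $t$-subset of $O(u)$, then $\sum_{u\in U\setminus\{x\}}\Prb(x\in u+Q_{J_u})\le\zeta$ for every vertex $x$.
\end{enumerate}
\end{proposition}

Here $a\gg b$ means that $b$ is sufficiently small in terms of $a$ and the constants before it.

\subsection{Joining connected sets}

Let $Z$ be a set of directions. Asymptotic notation and the word `bounded' refer to $|Z|\to\infty$. Let $d_v$ be the proportion of the edges at $v$ with direction in $Z$ that are open, and put $\chi_v=\chi_v^Z=\max\{d_v-\kappa,0\}$. Then $\E\chi_v\ge p-\kappa$.

A \emph{weight} with \emph{support} $S$, where $S$ is a bounded vertex set, is the indicator of an event determined by the edges inside $S$, multiplied by $\chi_v$ for some of the vertices $v\in S$. Ignoring boundedly many edges changes $\chi_v$ by $o(1)$. Hence weights $g$ and $g'$ with disjoint supports satisfy
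\begin{equation}\label{eq:factor}
 \E[gg']=\E g\,\E g'+o(1).
\end{equation}

A $t$-set $J$ is a \emph{probe} for $g$ at $v$ if $\E[g\one_{B_v(J)}]\ge c_1\E g$. By~\eqref{eq:B}, every $t$-set is a probe for the constant weight. If $\chi_v>0$ then, as $t$ is large, $B_v(J)$ holds for at least $9/10$ of the $t$-sets $J\subseteq Z$. So if $g$ has the factor $\chi_v$, then at least $4/5$ of these sets are probes for $g$ at $v$.

A \emph{route} from $u$ to $v$ consists of disjoint $t$-sets $J$ and $J'$ and a vertex $w\in\{u\}\cup\Gamma_J(u)$, such that $v=w+h$ for a direction $h\notin J\cup J'$. Let $J_w$ be the set of directions of $J$ in which $u$ and $w$ agree. The \emph{region} of the route is
\[
 \Lambda=\big((u+Q_J)\cup(w+Q_{J_w\cup J'})\cup(v+Q_{J'})\big)\setminus\{u,v\}.
\]
It has at most $\ell=2^{2t+1}$ vertices.

\begin{lemma}\label{lem:route}
There is $c_2=c_2(t)>0$ with the following property. Let $g$ and $g'$ be weights with disjoint supports containing $u$ and $v$ respectively. Take a route from $u$ to $v$ whose region $\Lambda$ avoids both supports, with $J$ a probe for $g$ at $u$ and $J'$ a probe for $g'$ at $v$. Then some path $\gamma$ from $u$ to $v$ with interior in $\Lambda$ satisfies
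\[
 \E[gg'\one_{\gamma\text{ open}}]\ge c_2\,\E g\,\E g'-o(1).
\]
\end{lemma}
\begin{proof}
Let $H$ be the event that a component of $\Lambda$ contains more than half of each of $\Gamma_J(u)$ and $\Gamma_{J'}(v)$. Apply Proposition~\ref{prop:majority} to consecutive members of the sequence $\Gamma_{J_w}(u)$, $\Gamma_{J_w}(w)$, $\Gamma_{J'}(w)$, $\Gamma_{J'}(v)$. Since $\kappa>1/2$, consecutive components meet. So $\Prb(H^c)\le c_1^2/2$ for large $t$. By~\eqref{eq:factor},
\[
 \E[gg'\one_{B_u(J)}\one_{B_v(J')}\one_H]\ge(c_1^2-c_1^2/2)\,\E g\,\E g'-o(1).
\]
When these three events occur, one of the boundedly many possible paths is open.
\end{proof}

A \emph{gadget} is a vertex set $G$ with a root $r$, a list of disjoint subsets called \emph{parts}, and a list of edges inside $G$. We write $\cE_G$ for the event that every part is connected and every listed edge is open, and we require this event to imply that $G$ is connected. Let $\Pi(G)$ be the product over the parts of the probability that the part is connected. Given a large set $Y$ of directions, the \emph{weight} of $G$ is $g_G=\one_{\cE_G}\chi_r^Y$, and its \emph{strength} is $\E g_G/\Pi(G)$.

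The next lemma installs $m$ relays between two gadgets. The point is that the cost per relay does not depend on $\eta$.

\begin{lemma}\label{lem:link}
There is $c_3=c_3(t)>0$ with the following property. Let $m$ be as in Proposition~\ref{prop:relay}, and suppose that $1/m,1/b\gg1/s\gg1/|Y|$. Let $G$ and $G'$ be disjoint gadgets with adjacent roots $r$ and $r'$, each with at most $b$ vertices and expected weight at least $1/b$. Then, for at least half of the $s$-sets $Z\subseteq Y$, we can extend them to disjoint gadgets using $O_m(1)$ vertices of $\{r,r'\}+Q_Z$, so that
\begin{enumerate}[label=\textup{(\roman*)}]
 \item the new parts are the sets of $m$ disjoint $\eta$-relays, each having one set in each gadget; and
 \item each strength is multiplied by at least $c_3^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r'=r+h$. For at least half of the sets $Z$, we have $h\notin Z$, the cube $\{r,r'\}+Q_Z$ meets the gadgets only in their roots, and $\E|\chi_v^Z-\chi_v^Y|\le10/\sqrt s$ for both roots $v$. The last condition follows from Markov's inequality. Fix such a $Z$. We may then work with $\chi^Z$ in place of $\chi^Y$, with errors that tend to zero as $s\to\infty$.

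Fix an $m$-set $I\subseteq Z$ and $i_0\in Z\setminus I$. For every other $i\in Z\setminus I$, the cube $r+i_0+i+Q_I$ has an $\eta$-relay. By the pigeonhole principle, there are distinct $z_0,z_1\in r+i_0+Q_I$ and $m$ values of $i$ for which this relay has $x_0=z_0+i$ and $x_1=z_1+i$. Take a shortest path from $r$ to $z_0+i_0$, followed by $z_0$, and a shortest path from $r'$ to $z_1+h$, followed by $z_1$. These two paths are disjoint and have length at most $m+2$.

Add the vertices $u$ of these paths to $G$ and $G'$ respectively, one at a time. Give $u$ the weight $\chi_u$, and use Lemma~\ref{lem:route}, with $w=u$, to join it to its predecessor. Both ends carry a factor $\chi$, so we can choose both probes from directions not yet used.

Then, for each of the $m$ relays, use Lemma~\ref{lem:route} to join $x_0$ to $z_0$ and $x_1$ to $z_1$, again with $w=u$. On the side of the relay we use the weight $\one_{E_0}$ or $\one_{E_1}$ and the relay's own set $J$. On the other side we use a probe with new directions. Each region avoids all the other vertices that we use.

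At most $2m+2$ steps are made for each gadget, and each costs a factor depending only on $t$. Finally, dropping the extra factors $\chi_u\le1$ can only increase the weights.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}(ii)}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(ii)]
We first treat $Q_n$. Choose constants
\[
 1\gg\eps\gg1/t\gg\eta\gg1/m\gg1/s\gg\alpha\gg\rho\gg\rho'\gg\xi\gg\zeta\gg\beta\gg1/k,
\]
with $1/\rho$ a power of $2$, and let $n$ be large. Split the directions into sets $X$ and $Y$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. A \emph{slice} is a subcube $v+Q_X$. We apply Proposition~\ref{prop:cover} in every slice, and write $U$ for the union of the exceptional sets. A vertex set is \emph{$a$-sparse} if it contains at most $a|Y|$ vertices of every $\Gamma_Y(v)$. Note that the vertices of $\Gamma_Y(v)$ lie in different slices.

\medskip\noindent\emph{Step 1: the backbone.}
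Label the directions of $Y$ as evenly as possible with the elements of the group $\Z_2^d$ of order $1/\rho$. Label each slice with the sum of the labels of the directions of $Y$ that its vertices contain. Fix two group elements, and call the vertices of the slices with these labels \emph{nodes} of \emph{type 1} and \emph{type 2} respectively. Every $\Gamma_Y(v)$ contains $(\rho+o(1))|Y|$ nodes of each type.

Take a Hamilton path $y_1y_2\dots$ of $Q_Y$ and an equally long path $x_1x_2\dots$ in $Q_X$. The path $(x_1,y_1),(x_2,y_1),(x_2,y_2),\dots$ meets every slice in one or two vertices, and we call its vertices nodes too. The \emph{backbone} is the union of this path and a Hamilton path in each slice of type 1 or 2. It is a connected graph on the nodes, with maximum degree at most $4$. The set of nodes is $3\rho$-sparse.

\medskip\noindent\emph{Step 2: tiles.}
In each slice choose a $k$-set $I\subseteq X$ and partition the slice into \emph{tiles} $v+Q_I$. A tile is \emph{active} if it is good and contains no node. If the sets $I$ are independent and uniform, then a vertex that is neither a node nor in $U$ lies in an inactive tile with probability at most $2\zeta$. Since $(2e\zeta/\xi)^{\xi|Y|}<4^{-n}$, we can fix the tiles so that the set of such vertices in inactive tiles is $\xi$-sparse.

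\medskip\noindent\emph{Step 3: blocks and the reservoir.}
We first list some families of sets, counted with multiplicity. For each vertex $u$ that is not a node, consider the following.
\begin{enumerate}[label=(\alph*)]
 \item The node-free sets $(u+Q_J)\setminus\{u\}$, where $J$ runs over one of three collections: $\cJ(u)$ if $u$ is not poor; the $t$-subsets of $O(u)$ if $u\in U$; or the $t$-subsets of $Y$. Each collection gives one family.
 \item Fix a node-free cube $u+Q_J$ with $|J|=t$, a vertex $w\in\Gamma_J(u)$, a node $v=w+h$ of type 2 with $h\in Y\setminus J$, and any gadget $G$ with root $v$ and at most $2^{s+4}$ vertices. Take the family of node-free sets $\Lambda\setminus(u+Q_J)$, where $\Lambda$ is the region of a route $(J,J',w)$ from $u$ to $v$ and $J'\subseteq Y$ is a probe for $g_G$ at $v$.
\end{enumerate}
The nodes are $3\rho$-sparse, and the slice of $u$ contains at most two of them. So in (a) at least half of the collection is used, and in (b) at least half of all $t$-sets $J'\subseteq Y$ are used. It follows that any one vertex lies in an $O(1/n)$ proportion of the members of any one family. There are $n^{O(1)}$ families for each $u$.

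Independently in each active tile, sample a block as in Proposition~\ref{prop:cover}(i), and discard it if it is not large. Then put each vertex that is neither a node nor in a core into the \emph{reservoir} $R$, independently with probability $\rho'$. Finally, discard the block of any tile that has more than $\eps K$ vertices of $R$.

\begin{claim}\label{claim:reservoir}
With positive probability, the following all hold: $R$ is $2\rho'$-sparse; the vertices of active tiles that are not leaves of surviving blocks form a $\xi$-sparse set; and $R$ contains at least a proportion $\lambda=(\rho')^\ell/4$ of the members of every listed family.
\end{claim}
\begin{proof}
The outcomes in different tiles are independent. A vertex of an active tile is a leaf of a surviving block with probability at least $1-2\zeta$. So each sparseness condition fails at a given vertex with probability $e^{-\Omega(n)}$.

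A member of a family meets a core with probability at most $\ell\zeta$, so it lies in $R$ with probability at least $2\lambda$. The proportion of members that meet a given tile is $O(1/n)$, and these proportions sum to at most $\ell$. By the bounded differences inequality, the condition for a given family fails with probability $e^{-\Omega(n)}$.

Each of these bad events shares tiles with $n^{O(1)}$ others, so Lemma~\ref{lem:lll} applies.
\end{proof}

Fix such an outcome.

\medskip\noindent\emph{Step 4: the network.}
Start with a one-vertex gadget at every node. By Hall's theorem, we can match $R$ into the nodes of type 1 along directions in $Y$. We now carry out a sequence of \emph{jobs}, one for each backbone edge and then one for each matching edge. The job for an edge $e$ chooses an $s$-set $Z\subseteq Y$, and takes its additional vertices from the \emph{box} $(e+Q_Z)\setminus e$.

For a backbone edge we apply Lemma~\ref{lem:link}. For a matching edge from $u\in R$ to a node $v$ we apply Lemma~\ref{lem:route}, with $w=u$ and the constant weight at $u$, and add the resulting path to the gadget at $v$. In both cases, at least half of the sets $Z$ allow the job to be done.

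At any stage, call a vertex \emph{forbidden} if it is a node, or lies in $R$, in a core, in an earlier box, or in a tile with at least $\eps K$ vertices of earlier boxes. As long as the forbidden set is $3\alpha$-sparse, a uniform $Z$ gives a box that meets it with probability at most $2^{s+3}\alpha\le1/4$. We choose $Z$ uniformly among the sets that allow the job to be done and whose box has no forbidden vertex. We stop if the forbidden set ceases to be $3\alpha$-sparse.

Given the past, the law of $Z$ is at most four times the uniform law. The ends of the jobs form a $4\rho$-sparse set, and each vertex is an end of boundedly many jobs. So for any vertex $x$, the conditional probabilities that the boxes contain $x$ have sum $O(2^s\rho)$.

Each box has fewer than $2^{s+1}$ vertices, and $\rho\ll\alpha$. By the Chernoff bound for adapted sequences, for each $v$ the following hold with probability at least $1-4^{-n}$: the boxes contain at most $\alpha|Y|$ vertices of $\Gamma_Y(v)$, and at most $\eps\alpha K|Y|$ vertices of the tiles that meet $\Gamma_Y(v)$. If this holds for all $v$, then the forbidden set stays $3\alpha$-sparse. So all the jobs can be completed, with at most $2\eps K$ box vertices in each tile.

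\medskip\noindent\emph{Step 5: absorbing.}
Delete from each surviving block all vertices that lie in gadgets, including those in $R$. Only leaves are deleted. What remains has at least $(1-4\eps)K$ vertices and is connected with probability at least $(\theta e^{-3\eps})^K$. Call these sets \emph{pieces}. Each vertex that lies in no such set and in no gadget forms a piece on its own. Apart from the members of $U$, these single vertices form a $2\xi$-sparse set. The weight of a piece is the indicator that it is connected.

\begin{claim}\label{claim:routes}
We can choose, for each piece, a route from one of its vertices to a node of type 2, so that the nodes are distinct and the regions are disjoint subsets of $R$. Moreover, $J$ is a probe for the weight of the piece, and $J'$ is a probe for the weight of the gadget at the node.
\end{claim}
\begin{proof}
We first choose a random pair $(u,J)$ for each piece, using only those members of the families (a) that lie in $R$. For a single vertex $u$, choose $J$ uniformly from the second family if $u\in U$, and from the third otherwise.

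For a larger piece, choose $J_u$ uniformly from the first family for each of its vertices $u$ that is not poor. There are at least $(1-6\eps)K$ such vertices. With probability $1-o(1)$ the sets $J_u$ avoid the directions of the tile, and then the events $B_u(J_u)$ are independent. Since $\theta e^{-3\eps}\ge2^{-(1-6\eps)}$, Lemma~\ref{lem:anchor} applies. So for a uniform such $u$, the set $J_u$ is a probe with probability at least $c_1/2$. Let $(u,J)$ have the law of $(u,J_u)$ conditioned on this event.

Given a random set for each piece, define the \emph{load} of a vertex to be the expected number of these sets that contain it. Consider the sets $(u+Q_J)\setminus\{u\}$. The larger pieces contribute $O_t(1/(K\beta\lambda))$ to each load. The single vertices in $U$ contribute $O(\zeta/\lambda)$, by Proposition~\ref{prop:cover}(iv). The other single vertices contribute $O_t(\xi/\lambda)$. So every load is $O_t(\xi/\lambda)$.

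Now take any $w\in\Gamma_J(u)$, and a uniform node $v=w+h$ of type 2 with $h\in Y\setminus J$. Choose $J'$ uniformly from those members of the family (b), for the current gadget at $v$, that lie in $R$. Given $(u,J)$, the law of $(h,J')$ is $O(1/(\rho\lambda))$ times the uniform law. Every vertex of $\Lambda\cup\{v\}$ is a vertex of $(u+Q_J)\setminus\{u\}$ translated by a subset of $J'\cup\{h\}$. Hence the sets $\Lambda\cup\{v\}$ have loads $O_t(\xi/(\rho\lambda^2))$, which is at most $1/(8\ell+8)$.

Make these choices independently for the different pieces. For each piece, the probabilities that its set meets each of the other sets have sum at most $1/8$. By Lemma~\ref{lem:lll}, the sets are pairwise disjoint with positive probability.
\end{proof}

Neither the pieces nor the gadgets at nodes of type 2 meet $R$. So we can use Lemma~\ref{lem:route} to add each piece, as a new part, to the gadget at the end of its route. The interior vertices of the new paths lie in $R$, so each was the end of a path in a gadget at a node of type 1. We remove them from those gadgets, together with their listed edges. This does not decrease any $\Prb(\cE_G)$.

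\medskip\noindent\emph{Step 6: conclusion.}
The gadgets now partition the vertex set. Each was extended a bounded number of times, so
\[
 \Prb(\cE_G)\ge c_4^m\,\Pi(G)\qquad\text{for some }c_4=c_4(t)>0.
\]
Condition on all the events $\cE_G$, which are independent. A backbone edge \emph{fails} if no open edge joins its two gadgets $G$ and $G'$. The $m$ relays between them and their other parts occupy disjoint vertex sets. So the conditional probability of failure is at most
\[
 \frac{\eta^m\,\Pi(G)\,\Pi(G')}{\Prb(\cE_G)\,\Prb(\cE_{G'})}\le(\eta/c_4^2)^m\le\frac1{100}.
\]
Under the conditioning, the failure of an edge is independent of the failures of the backbone edges disjoint from it. By Lemma~\ref{lem:lll}, no edge fails with conditional probability at least $0.98^{6\rho2^n}$, and then $Q_n$ is connected. There are at most $3\rho2^n$ gadgets, and each set of a relay is connected with probability at least $2^{-2^m}$. Therefore
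\[
 \Prb(Q_n\text{ is connected})\ge e^{-O_m(\rho)2^n}(\theta e^{-3\eps})^{2^n}\ge(\theta e^{-4\eps})^{2^n}.
\]

Finally, let $L$ be any even number. Partition $[L]^n$ into copies of $Q_n$, ordered along a Hamilton path of $[L/2]^n$. Give them backbones that are mirror images of one another. Every facet contains a node, so we can add one backbone edge between each two consecutive copies. The maximum degree is now at most $6$.

Carry out Steps 2 and 3 in each copy. Next do the jobs for the new edges, choosing $Z$ parallel to the common facet so that the box has no forbidden vertex of either copy. Each copy meets at most two of these boxes. So Steps 4 and 5 then go through in each copy separately. Step 6 applies to the whole grid and gives the bound $(\theta e^{-4\eps})^{L^n}$.
\end{proof}

\section{Majority components}\label{sec:majority}

In this section we prove Proposition~\ref{prop:majority} by passing to infinite models with many symmetries. See~\cite{Aldous,Kallenberg} for background on such limits.

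In a \emph{labelled model}, each vertex also has a random label from a finite set. We require the edges and labels on disjoint vertex sets to be independent. An event is \emph{local at $v$} if, for every finite vertex set $F\not\ni v$, it is almost surely determined by what remains after deleting $F$. Local events can be used as further labels. Indeed, given a finite set of vertices, we can approximate their events one at a time by events on finite sets, each avoiding the other given vertices and the earlier sets.

\subsection{Invariant models}

An \emph{invariant model} on $Q_\N$ or $K_2\times Q_\N$ is a randomly chosen labelled model whose distribution is preserved by translations of $Q_\N$ and by finite permutations of $\N$. Given models on $Q_k$ or $K_2\times Q_k$ with $k\to\infty$, we obtain one by applying uniform automorphisms of $Q_k$ and taking a subsequential limit. Closed conditions that hold throughout the finite models hold almost surely in the limit.

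We write $\Prb$ for probability in the chosen model, and $\mathbf P$ for its average over the choice. In $K_2\times Q_\N$, we write $\bar v$ for the neighbour of $v$ in the other copy of $Q_\N$. In $Q_\N$, conditions involving $\bar v$ are to be ignored.

\begin{lemma}\label{lem:recurrence}
In an invariant model, the following holds almost surely. If a non-trivial open path that avoids $\bar v$ leads from $v$ to a vertex with a given label, then there are infinitely many such paths that are disjoint except at $v$.
\end{lemma}
\begin{proof}
Fix a path from $v$ that avoids $\bar v$. Make infinitely many copies of it, starting at $v$, by replacing its directions in $\N$ with disjoint sets of directions. The copies meet only at $v$. The events that they are open and end at the given label are exchangeable under $\mathbf P$. By de Finetti's theorem, almost surely either none or infinitely many of them occur.
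\end{proof}

The next lemma is the only place where we need $p>p^*$ rather than $p>1/2$.

\begin{lemma}\label{lem:wall}
Consider a labelled model on $K_2\times Q_\N$. Suppose that each vertex of the first copy has a red label with probability at least $p$, and each vertex of the second has a blue label with probability at least $p$. Then, with positive probability, an open path joins a red label to a blue label.
\end{lemma}
\begin{proof}
Suppose not. Being a counterexample is a closed condition, so there is an invariant model that is almost surely a counterexample. Colour $v$ red if an open path avoiding $\bar v$, possibly trivial, leads from $v$ to a red label. Define blue in the same way. Colour any other vertex green if it has an open edge in its own copy of $Q_\N$, and leave the rest uncoloured.

By Lemma~\ref{lem:recurrence}, the paths and edges in these definitions can be chosen to avoid any finite set of other vertices. So the colour of $v$ is local at $v$. For the same reason, the ends of an open edge within a copy have the same colour.

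If $v\bar v$ is open and both ends are coloured, then again their colours agree. They cannot be red and blue. Suppose that $v$ is green and $\bar v$ is, say, red, and let $vv'$ be an open edge in the copy of $v$. Some path from $\bar v$ to a red label avoids $\overline{v'}$, so $v'$ is red, and hence so is $v$. This is a contradiction.

Fix a typical model, and a 4-cycle that has two vertices in each copy. Let $x,x',y',y$ be the vectors of colour probabilities around the cycle, with $x$ and $x'$ in the first copy. Colours of different vertices are independent, so
\[
 \langle x,x'\rangle\ge p,\qquad\langle y,y'\rangle\ge p,\qquad\sum_{c\ne d}x_cy_d\le q,\qquad\sum_{c\ne d}x'_cy'_d\le q.
\]
Put $z_c=\sqrt{x_cx'_c}$ and $w_c=\sqrt{y_cy'_c}$. Both vectors have sum at most $1$ and squared length at least $p$. Also $z_R,w_B>1/2$, and $\sum_{c\ne d}z_cw_d\le q$ by the Cauchy--Schwarz inequality. Let $z'=z_B+z_G$ and $w'=w_R+w_G$. As $w_B\ge w'$,
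\[
 q\ge z_Rw_B+z_Bw'+z_Gw_B\ge z_Rw_B+z'w'.
\]
The vector $(z_R,z')$ has length at least $\sqrt p$. As $z'\le1-z_R<1/2$, this forces $z_R\ge\theta$ and $z'\le1-\theta$. So its angle with the first axis lies in $[0,\arccos(\theta/\sqrt p)]$. The same holds for $(w_B,w')$. Hence their inner product is at least $\theta\sqrt p$, which contradicts~\eqref{eq:pstar}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:majority}}

Invariant models describe the view from a typical vertex, whereas Proposition~\ref{prop:majority} is about every vertex. To bridge the gap we use Ramsey's theorem and the following form of the Aldous--Hoover--Kallenberg theorem.

\begin{theorem}[{\cite[Chapter 7]{Kallenberg}}]\label{thm:ahk}
Let $(W_{ij})$ be random variables with values in a finite set, indexed by pairs $i<j$ in $\Q$. Suppose that their law is invariant under increasing bijections of $\Q$, and that the subarrays on disjoint subsets of $\Q$ are independent. Then $(W_{ij})$ has the law of $(\phi(\xi_i,\xi_j,\xi_{ij}))$, where $\phi$ is measurable and all the $\xi_i$ and $\xi_{ij}$ are independent and uniform on $[0,1]$.
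\end{theorem}

The first two layers above a vertex of a cube form a subdivided complete graph, and we study this graph first.

\begin{lemma}\label{lem:cloud}
Subdivide each edge $ij$ of the complete graph on $\Q$ by a vertex $[ij]$. Consider a model on this graph that is invariant under increasing bijections of $\Q$. Then there is a random infinite set $C\subseteq\Q$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The event $i\in C$ is local at $i$ and has probability at least $p$.
 \item Almost surely, after any finite set $F$ is deleted, $C\setminus F$ lies in one component.
 \item Fix $i$ and a sequence of distinct $j>i$. With positive probability, $i\in C$ and the edge from $i$ to $[ij]$ is open for a set of $j$ of density at least $p$ in the sequence.
\end{enumerate}
The construction of $C$ commutes with increasing bijections and with restriction to open intervals.
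\end{lemma}
\begin{proof}
For $i<j$, let $L_{ij}$ and $R_{ij}$ indicate that the edges from $[ij]$ to $i$ and to $j$ respectively are open. Apply Theorem~\ref{thm:ahk} to these pairs, and let $g(\xi_i,\xi_j)=\E[L_{ij}\mid\xi_i,\xi_j]$.

For $i<i'<j<j'$, the variables $L_{ij}L_{ij'}$ and $L_{i'j}L_{i'j'}$ are independent. So the kernel $\int g(x,y)g(x,y')\,dx$ has variance zero and is almost everywhere constant. It follows that $\int g(\cdot,y)\psi(y)\,dy$ has norm zero whenever $\psi$ has mean zero. Thus $g(\xi_i,\xi_j)$ is a function $\alpha_i$ of $\xi_i$ alone. Similarly, $\E[R_{ij}\mid\xi_i,\xi_j]$ is a function $\beta_j$ of $\xi_j$ alone.

Both $\alpha_i$ and $\beta_i$ are limiting densities of open edges at $i$, along any fixed sequence on the appropriate side of $i$. So they are local at $i$. Given the $\xi_i$, the paths $i,[ij],j$ are open independently, each with probability at least $\alpha_i+\beta_j-1$. Call $i$ and $j$ \emph{linked} if this path is open.

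Let $\alpha^*,\beta^*\ge p$ be the essential suprema of $\alpha_i$ and $\beta_i$, let $d=\alpha^*+\beta^*-1\in(0,1]$, and put
\[
 C=\{i:\alpha_i>1-\beta^*\text{ or }\beta_i>1-\alpha^*\}.
\]
We have $\alpha_i+\beta_i\le1+d$ always, and $\alpha_i+\beta_i\le1-d$ when $i\notin C$. Taking expectations gives $2p\le1+(2\Prb(i\in C)-1)d$, and (i) follows. For (iii), note that $\alpha_i\ge p$ with positive probability, and that then $i\in C$.

For (ii), let $V=\{i:\alpha_i>\alpha^*-d/3\}$ and $V'=\{i:\beta_i>\beta^*-d/3\}$. Almost surely, each vertex of $C$ is linked to infinitely many vertices of $V\cup V'$. Each vertex of $V$ is linked to infinitely many vertices of $V'$. Any two vertices of $V'$ are both linked to infinitely many vertices of $V$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:majority}]
Suppose that the proposition fails for some $\eps$ and arbitrarily large $J$ and $J'$. Fix $\kappa'\in(\kappa,p)$ and a large $r$. Consider tuples made of $r$ directions from $J$ followed by $r$ from $J'$. Such a tuple picks out $r$ neighbours of $u$ and $r$ neighbours of $v$. Call it \emph{bad} if, with probability at least $\eps/2$, no component of the set in the proposition contains at least $\kappa'r$ of each.

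For a fixed partition and a sample of size $r$, the squared errors in the sampled proportions of the classes have expected sum at most $1/r$. So for large $r$, at least an $\eps/4$ proportion of the tuples are bad. We can therefore find arbitrarily many disjoint bad tuples with distinct entries.

By Ramsey's theorem and compactness, we obtain a model on $\{u,v\}+Q_{[2r]\times\Q}$ that is invariant under increasing bijections of $\Q$, and in which the tuple $[2r]\times\{0\}$ is bad. Here components are taken after deleting $u$ and $v$. Badness passes to the limit because the existence of the required component is an increasing union of events on finite sets.

We say that the direction $(a,i)$ has \emph{index} $i$. Let $x$ be a vertex, let $a\in[2r]$, and let $T$ be an open interval containing no index of a direction in $x$. Apply Lemma~\ref{lem:cloud} to the two layers above $x$ in the directions $\{a\}\times T$. This gives a random set $C(x,a,T)$ of neighbours of $x$, which we call a \emph{cloud}.

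Write $C\sim C'$ if, almost surely, for every finite $F$ some open path avoiding $F$ leads from $C$ to $C'$. By Lemma~\ref{lem:cloud}(ii), this is an equivalence relation on clouds. By locality and the Borel--Cantelli lemma, we have the following criterion.
\begin{itemize}
 \item[$(*)$] Two equivalence classes coincide if there are infinitely many disjoint paths, possibly trivial, each of which has probability bounded away from zero of being open with its ends in specified clouds of the two classes.
\end{itemize}

\begin{claim}\label{claim:up}
For $i\in T$, we have $C(x,a,T)\sim C(x+(a,i),a,T\cap(i,\infty))$.
\end{claim}
\begin{proof}
Write $i$ for $(a,i)$, and call the two clouds $C$ and $C_i$. For $i<j$, let $H_{ij}$ be the event that $x+i+j$ lies in $C_i$ and has an open edge to $x+j$. It has probability at least $2p-1$. So for fixed $j$, some two of these events meet with positive probability. By invariance, $\Prb(H_{ij}\cap H_{i'j})$ is the same positive number for all $i<i'<j$ in $T$. Letting $j$ vary, $(*)$ shows that all the $C_i$ are equivalent.

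Almost surely, $C_i$ has density at least $p$ along a fixed sequence of $j>i$. By Lemma~\ref{lem:cloud}(iii), for some $j$ there is a positive probability that the edge from $x+i$ to $x+i+j$ is open and has its ends in $C$ and $C_i$. By invariance, this probability is the same for all $i<j$ in $T$. Apply $(*)$ to disjoint pairs $\{i,j\}$.
\end{proof}

\begin{claim}\label{claim:across}
If $x$ and $x'$ are adjacent and $T$ contains no index of a direction in either, then $C(x,a,T)\sim C(x',a,T)$.
\end{claim}
\begin{proof}
Let $S\subseteq\{a\}\times T$ be finite and non-empty. Obtain $S^-$ from $S$ by removing the direction of largest index, and let $T_S$ be the part of $T$ above all indices in $S^-$. Label $x+S$ red if it lies in $C(x+S^-,a,T_S)$, and label $x'+S$ blue if it lies in $C(x'+S^-,a,T_S)$. By repeated use of Claim~\ref{claim:up}, these clouds are equivalent to $C(x,a,T)$ and $C(x',a,T)$ respectively.

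Apply Lemma~\ref{lem:wall} to the vertices for which $S$ contains one fixed direction. It gives a path, avoiding $x$ and $x'$, that with positive probability is open and joins a red label to a blue label. Moving its indices into disjoint subintervals of $T$ gives infinitely many disjoint copies, and $(*)$ applies.
\end{proof}

Claim~\ref{claim:across} gives $C(u,a,\Q)\sim C(v,a,\Q)$. Now let $a\ne a'$ and $i<j$. With probability at least $2p-1$, the vertex $u+(a,i)+(a',j)$ lies in both
\[
 C(u+(a,i),a',(i,\infty))\quad\text{and}\quad C(u+(a',j),a,(-\infty,j)).
\]
By Claim~\ref{claim:across}, these clouds are equivalent to infinite subclouds of $C(u,a',\Q)$ and $C(u,a,\Q)$ respectively. So $(*)$ gives $C(u,a,\Q)\sim C(u,a',\Q)$.

Thus, almost surely, all the clouds $C(u,a,\Q)$ and $C(v,a,\Q)$ lie in one component after $u$ and $v$ are deleted. The $2r$ vertices picked out by $[2r]\times\{0\}$ lie in their clouds independently, each with probability at least $p>\kappa'$. For large $r$ this tuple is therefore not bad, a contradiction.
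\end{proof}

\section{Blocks and relays}\label{sec:blocks}

Both remaining propositions rest on a way of finding blocks, given in Lemma~\ref{lem:block}. We first show where the rate $\theta$ comes from.

\begin{lemma}\label{lem:giant}
In an invariant model on $Q_\N$ there are events $A_v$, local at $v$, with the following properties. Almost surely, $A_u$ and $A_v$ agree whenever $uv$ is open. The probabilities $a_v=\Prb(A_v)$ satisfy $a_v\ge p$, and $a_ua_v\ge\theta^2$ for every edge $uv$. Finally, $\mathbf P(A_v\setminus B_v(J))\to0$ as $|J|\to\infty$.
\end{lemma}
\begin{proof}
By de Finetti's theorem, the open edges at each vertex have a limiting density. Call the vertex \emph{heavy} if this density is at least $1/2$. This event is local and has probability at least $2p-1$. Let $A_v$ be the event that the component of $v$ contains a heavy vertex. It is local at $v$ by Lemma~\ref{lem:recurrence}.

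Fix a path $\gamma$ from $v$ to $w$, and apply Proposition~\ref{prop:majority} along it, using the directions of $[s]$ that $\gamma$ does not use. With probability $1-o(1)$ as $s\to\infty$, one component of $v+Q_{[s]}$ contains a proportion $\kappa-o(1)$ of each of $\Gamma_{[s]}(v)$ and $\Gamma_{[s]}(w)$. If $\gamma$ is open and $w$ is heavy, then for large $s$ this component contains $v$. By invariance, this proves the last assertion.

It also shows that, with positive probability, $A_u$ holds for a set of neighbours $u$ of $v$ of upper density at least $\kappa$. These events are independent, so some $a_u$ exceeds $1/2$. For each edge $uv$ we have $a_u(1-a_v)+a_v(1-a_u)\le q$, that is,
\[
 (2a_u-1)(2a_v-1)\ge2p-1.
\]
Hence every $a_v$ exceeds $1/2$, and then $a_v\ge p$. Also $4a_ua_v\ge(1+\sqrt{2p-1})^2$ by the AM--GM inequality.
\end{proof}

\begin{corollary}\label{cor:rate}
Let $\eps>0$ and let $t$ be large. In every model on $Q_t$, the average of $\log\Prb(B_v([t]))$ over $v$ is at least $\log\theta-\eps$. Moreover, $\Prb(B_v([t]))\ge\kappa$ for all but an $\eps$ proportion of the vertices.
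\end{corollary}
\begin{proof}
Take an invariant limit of counterexamples. For a large fixed $s$, Lemma~\ref{lem:giant} shows that both assertions hold in the limit, with room to spare, for the events $B_v(J)$ with $|J|=s$. Here~\eqref{eq:B} keeps the logarithms bounded. So they hold, on average over $v$ and $J$, in the finite models far along the sequence. By Proposition~\ref{prop:majority} with $u=v$, the probability $\Prb(B_v(J)\setminus B_v([t]))$ is uniformly small when $s$ is large. This is a contradiction.
\end{proof}

For a $k$-set $I$, let $F_v(I)$ be the proportion of $t$-sets $J\subseteq I$ for which $B_v(J)$ holds. A vertex $v$ of a cube with direction set $I$ is \emph{rich} if $F_v(I)\ge1/t$. The next proof links nearby vertices by many disjoint paths and then chains along a geodesic, as in~\cite{BJSS}.

\begin{lemma}\label{lem:rich}
Fix a large $t$ and $\delta>0$. Given a model on $Q_k$, let $T$ contain each vertex independently with probability $\delta$, independently of the model. For any two vertices, the probability that both are rich but no open path with interior in $T$ joins them is $e^{-\Omega(k)}$.
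\end{lemma}
\begin{proof}
First let $v$ and $w$ span a subcube $D$ of dimension at most $3$. Let $s$ be a large constant, and consider $s$-sets $J$ of directions not in $D$. By Proposition~\ref{prop:majority}, with probability at least $9/10$ a component of $(D+Q_J)\setminus D$ contains a $\kappa$ proportion of each of $\Gamma_J(v)$ and $\Gamma_J(w)$. By Lemma~\ref{lem:hoeffding}, with probability $1-e^{-\Omega(k)}$ this holds for at least $4/5$ of the sets $J$.

If $v$ and $w$ are rich then, by sampling, $F_v(J)$ and $F_w(J)$ both exceed $1/(2t)$ for at least $4/5$ of the sets $J$. When $J$ has both properties, $v$ and $w$ are connected to the component. Indeed, the component contains more than half of $\Gamma_{J_0}(v)$ for all but a proportion $e^{-\Omega(t)}<1/(2t)$ of the $t$-sets $J_0\subseteq J$, and likewise for $w$. There are $\Omega(k)$ disjoint sets $J$ with both properties. With probability $1-e^{-\Omega(k)}$, one of them has $(D+Q_J)\setminus D\subseteq T$.

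Next fix a vertex $x$. The events $B_{x+i}(J)$, where $i\notin J$, are independent when the sets $J\cup\{i\}$ are disjoint. By~\eqref{eq:B} and Lemma~\ref{lem:hoeffding}, the average of $F_{x+i}([k])$ over $i$ is at least $p-1/2$ with probability $1-e^{-\Omega(k)}$. Then $x$ has $\Omega(k)$ rich neighbours, and with probability $1-e^{-\Omega(k)}$ one of them is in $T$.

For general $v$ and $w$, choose such a neighbour for each vertex of a geodesic between them, and apply the first part to consecutive choices. We need a union bound over only $k^{O(1)}$ events.
\end{proof}

\begin{lemma}\label{lem:block}
For every $\eps>0$ there is $\delta>0$, independent of $t$, such that the following holds for large $k$. Consider a labelled model on $Q_k$, with $K=2^k$, in which $A_v$ is determined by the label of $v$ and has probability $a_v\ge p-1/2$. Call $v$ \emph{reliable} if $\Prb(A_v\text{ holds and $v$ is not rich})\le\delta$, and suppose that at least $(1-\delta)K$ vertices are reliable.

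Then there is a random block such that, for each reliable $v$, the following all hold with probability at least $1-\eps$: the vertex $v$ is a leaf, there are at least $(1-\eps)K$ leaves, and the probability that the block holds is at least $e^{-\eps K}\prod_ua_u$.
\end{lemma}
\begin{proof}
Choose $T$ as in Lemma~\ref{lem:rich} and a uniform vertex $o$. Sample a configuration conditioned on $A_u$ for all $u\notin T$. Let the core be the component of $o$ in $T\cup\{o\}$, and let the leaves be the other vertices with an open edge to the core.

If $o$ and $v$ are distinct and outside $T$, then the edges inside $T\cup\{o,v\}$ have the same law as if we had conditioned only on $A_o\cap A_v$. This event has probability at least $(p-1/2)^2$. By Lemma~\ref{lem:rich}, each reliable $v$ is therefore a leaf with probability $1-O(\delta)$. So with probability $1-O(\sqrt\delta)$ there are at least $(1-\sqrt\delta)K$ leaves.

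For small $\delta$, there are at most $e^{\eps K/2}$ blocks with that many leaves. Given $T$, those which are produced with probability less than $e^{-\eps K}$ have total probability at most $e^{-\eps K/2}$. Each of the others holds, in the unconditioned model, with probability at least $e^{-\eps K}\prod_{u\notin T}a_u$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relay}}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
A relay is defined by strict inequalities. So if the proposition fails, there is an invariant model that almost surely has no $\eta$-relay. Take the events $A_v$ from Lemma~\ref{lem:giant}. Let $\eps$ be small in terms of $p$, let $\delta$ be given by Lemma~\ref{lem:block}, and let $k$ be large. Let $Q^0$ and $Q^1$ be opposite halves of $Q_{k+1}$, and let $J$ be a set of $t$ further directions.

In either half, $\mathbf P(A_v\text{ holds and $v$ is not rich})\le2\mathbf P(A_v\setminus B_v(J))$. If $t$ is large in terms of $\eps$ and $\delta$, then by Markov's inequality we can fix a model with the following property. In each half, at most $\delta K$ vertices are unreliable, and at most $\eps K$ have $\Prb(B_v(J))<\kappa$. Lemma~\ref{lem:block} gives sets $S_i\subseteq Q^i$ of size at least $(1-\eps)K$ whose connectivity events satisfy
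\[
 \Prb(E_i)\ge e^{-\eps K}\prod_{v\in Q^i}a_v\ge e^{-2\eps K}\prod_{v\in S_i}a_v.
\]
In particular, $\Prb(E_i)\ge(e^{-\eps}p)^K>2^{-(1-2\eps)K}$. So Lemma~\ref{lem:anchor} provides the vertices $x_i$.

On $E_i$, either all or none of the events $A_v$ with $v\in S_i$ hold. The conditional probability that none holds is at most $e^{2\eps K}(q/p)^{(1-\eps)K}$. There are at least $(1-2\eps)K$ disjoint edges $uv$ between $S_0$ and $S_1$. Each is open with probability at least $p-q^2$ given $A_u\cap A_v$. So, given $E_0\cap E_1$, the probability that all the $A_v$ hold and all these edges are closed is at most $e^{4\eps K}(1-p+q^2)^{(1-2\eps)K}$. These bounds tend to zero as $k\to\infty$, so we have found an $\eta$-relay.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cover}}

To use Lemma~\ref{lem:block} inside a finite cube $Q_X$, we need independent events that predict richness. We obtain them by looking in other directions. Call a $k$-set $I\subseteq X$ \emph{predictable at $v$} if there is a $k$-set $I_v\subseteq X\setminus I$ with
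\[
 \E\big(F_v(I)-F_v(I_v)\big)^2\le2t^2/k.
\]

\begin{lemma}\label{lem:predict}
Fix $k\ge t\ge2$. As $|X|\to\infty$, all but an $o(1)$ proportion of the $k$-sets are predictable at $v$, uniformly in $v$ and the model.
\end{lemma}
\begin{proof}
Suppose that a positive proportion of the ordered $k$-tuples are not predictable. Colour each by the matrix of probabilities $\Prb(B_v(J)\cap B_v(J'))$, indexed by pairs of $t$-sets of positions and rounded down to multiples of $1/k$. Some colour class has positive density. By a theorem of Erd\H os~\cite{Erdos}, a large $k$-partite $k$-uniform hypergraph of positive density contains a complete one with parts of size two. So there are disjoint tuples $I$ and $I'$ such that all $2^k$ tuples obtained by choosing each entry from $I$ or $I'$ lie in this class.

Expand $\E(F_v(I)-F_v(I'))^2$ as an average over pairs of $t$-sets of positions. If the two sets are disjoint, then the four probabilities in the corresponding term have the same rounded value, so the term is at most $2/k$. The other terms are at most $1$, and they make up a proportion at most $t^2/k$. So $I$ is predictable, a contradiction.
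\end{proof}

This does not show that most subcubes through a given $u$ are predictable at all of their vertices, since the directions of the subcube need not look random from its other vertices. The next lemma shows that the vertices $u$ for which this goes wrong have many uncrowded neighbours.

\begin{lemma}\label{lem:orient}
For all $t,s\in\N$ and $\gamma,\zeta>0$ there is $\beta>0$ such that the following holds for each fixed $k\ge s$ and large $|X|$. Let $\cB$ be a set of pairs $(v,J)$, with $J$ an $s$-subset of $X$, in which each vertex $v$ appears at most $\beta\binom{|X|}s$ times. Given $u$, choose a $k$-set $I$, a vertex $v\in u+Q_I$, and an $s$-set $J\subseteq I$, all uniformly. Let $U$ be a set of vertices $u$ for which $(v,J)\in\cB$ with probability at least $\gamma$. Then $U$ satisfies Proposition~\ref{prop:cover}(iv).
\end{lemma}
\begin{proof}
Let $\delta=\gamma/(4s)$, let $M\ge1$ satisfy $2^{t+1}\delta^{-t}/M\le\zeta$, and let $\beta=\gamma(2M)^{-s}/4$.

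\begin{claim}
Every non-empty $U'\subseteq U$ contains a vertex with at least $\delta|X|$ neighbours that each have at most $|X|/M$ neighbours in $U'$.
\end{claim}
\begin{proof}
Suppose not, and let $\pi$ be the uniform measure on $U'$. Write $\bar\pi(w)$ for the average of $\pi$ over the neighbours of $w$. Then
\begin{equation}\label{eq:flat}
 \frac1{|X|}\sum_{i\in X}\sum_u\max\{\pi(u)-M\bar\pi(u+i),0\}\le\delta.
\end{equation}
The left-hand side is convex in $\pi$ and invariant under translation. So~\eqref{eq:flat} also holds for every mixture of translates of $\pi$.

Choose $u$ according to $\pi$, and then choose $(v,J)$. Up to an error $o(1)$, the directions of $I$ are independent and uniform, and $J$ consists of the first $s$ of them. Condition on the positions of the directions in which $u$ and $v$ differ. Starting at $u$, first flip those outside $J$ to reach $w_0$. Then flip those in $J$ one at a time to reach $w_1,\dots,w_b=v$, where $b\le s$.

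The law $\pi_a$ of $w_a$ is a mixture of translates of $\pi$, and $\pi_a=\bar\pi_{a-1}$. By~\eqref{eq:flat}, the event $\pi_{a-1}(w_{a-1})>2M\pi_a(w_a)$ has probability at most $2\delta$. If none of these events occurs, then the observed value of $v$ and the ordered tuple $J$ has probability
\[
 \pi_0(w_0)|X|^{-s}\le(2M)^s\pi_b(v)|X|^{-s}.
\]
Hence $\Prb((v,J)\in\cB)\le2s\delta+(2M)^s\beta+o(1)<\gamma$, a contradiction.
\end{proof}

Starting with $U'=U$, repeatedly remove a vertex $u$ as in the claim, and let $O(u)$ be the set of directions to the neighbours described there. A vertex $w$ equals $u+i$, with $i\in O(u)$, for at most $|X|/M$ vertices $u$. This is because all such $u$ were still in $U'$ when the first of them was removed.

So for $j\ge1$, at most $|X|^j/M$ walks of length $j$ that end at a given $x$ start at some $u\in U$ with a step in $O(u)$. The sum in (iv) is therefore at most $(1+o(1))\sum_{j\ge1}\binom tj\delta^{-j}/M\le\zeta$.
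\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Call a subcube with direction set $I$ good if $I$ is predictable at each of its vertices and at most $2\eps K$ of its vertices are poor. Define $U$ to be the set of vertices for which the conclusion of (iii) fails. Then (ii) and (iii) hold.

For (i), take a good subcube and let $A_v$ be the event that $F_v(I_v)\ge2/t$. The cubes $v+Q_{I_v}$ are disjoint, so these events give a labelled model on the subcube. The probability that $A_v$ holds and $v$ is not rich is at most $2t^4/k$. So every vertex is reliable when $k$ is large.

Also $a_v\ge\E F_v(I)-3/t$. By Jensen's inequality and Corollary~\ref{cor:rate}, applied to all $t$-dimensional subcubes, the average of $\log\E F_v(I)$ is at least $\log\theta-\eps$. With~\eqref{eq:B}, this gives $a_v\ge p-1/2$ and $\prod_va_v\ge(\theta e^{-2\eps})^K$. Now apply Lemma~\ref{lem:block} with $\zeta$ in place of $\eps$.

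For (iv), write $U=U_1\cup U_2$, where more than a $\zeta/2$ proportion of the subcubes through each $u\in U_1$ have too many poor vertices, and more than a $\zeta/2$ proportion through each $u\in U_2$ fail predictability. We apply Lemma~\ref{lem:orient} to each set, with $\zeta/2$ in place of $\zeta$.

For $U_1$, take $s=t$ and let $\cB$ consist of the pairs $(v,J)$ with $v$ poor and $J\in\cJ(v)$. In any subcube, Corollary~\ref{cor:rate} shows that $J\in\cJ(v)$ for all but an $\eps$ proportion of the pairs. So we may take $\gamma=\eps\zeta/2$, and the resulting $\beta$ does not depend on $k$.

For $U_2$, take $s=k$ and $\gamma=\zeta/(2K)$, and let $\cB$ consist of the pairs $(v,I)$ with $I$ not predictable at $v$. Lemma~\ref{lem:predict} verifies the hypothesis on $\cB$ for large $|X|$.
\end{proof}

\section{Upper bounds on \texorpdfstring{$f$}{f}}\label{sec:upper}

We now complete the proofs of Theorems~\ref{thm:cube} and~\ref{thm:grid}. At $p=p^*$ the following model is that of~\cite{DFH}. For smaller $p$ we adjust it so that every edge has probability exactly $p$.

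\begin{proof}[Proof of Theorem~\ref{thm:cube}]
For $p>p^*$, combine~\eqref{eq:signs} with Theorem~\ref{thm:grid}(ii). Suppose that $1/2<p\le p^*$, so that $x=\sqrt{2p-1}$ lies in $(0,2-\sqrt3]$. Put
\[
 b=\frac{1+3x-3x^2-x^3}{4p},\qquad r=\frac{1-3x-3x^2+x^3}{4p}.
\]
Direct calculation gives $r\ge0$, $b>1/2$, $b+r\le1$, and
\[
 b^2+r^2=p,\qquad\theta b+(1-\theta)r=q,\qquad(1-\theta)(1-r)=\theta^2-x^3/p.
\]

Split $Q_n$ into two opposite halves and colour the vertices independently. In the first half, a vertex is red with probability $\theta$ and blue otherwise. In the second, it is blue with probability $b$, red with probability $r$, and otherwise uncoloured. Open every edge whose ends have the same colour, and open the edge from each uncoloured vertex to the first half. By the identities above, this model is in $\cD_{\ge p}(Q_n)$.

Uncoloured vertices have degree one, so the graph is disconnected if both colours appear. Hence
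\[
 f(Q_n,p)\le\big((1-\theta)(1-r)\big)^{2^{n-1}}+\big(\theta(1-b)\big)^{2^{n-1}},
\]
and both bases are less than $\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(i)]
We may take $p=p^*$, so that $r=0$ and $b=\sqrt p$. Divide the grid into layers by the first coordinate. Use the model above on layers $2$ and $3$, colour layer $1$ red, and colour all layers from $4$ onwards blue. Open all further edges whose ends have the same colour. As $\theta,\sqrt p\ge p$, this model is in $\cD_{\ge p}$, and it never connects layers $1$ and $4$.
\end{proof}

\section{Exact optimality of the signs model}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. Here $q$ is small, $n\ge3$, $N=2^n$, and $g_N=\theta^N+(1-\theta)^N$. All implicit constants are absolute, as is $C$, whose value may change.

By deleting edges independently, we may assume that every edge is open with probability exactly $p$. Let $F$ be the set of closed edges. Call a 4-cycle \emph{odd} if it contains an odd number of closed edges, and let $\sigma$ be the largest probability that a 4-cycle is odd. If no 4-cycle is odd, then $F$ is a cut, possibly empty. So $F$ fails to be a cut with probability at most $N^2\sigma$.

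For a set $P$ of edges, let $\psi_P=(-1)^{|F\cap P|}$. If $A$ is the set of vertices of odd degree in $P$, we call $P$ an \emph{$A$-join}. When $F$ is a cut, $\psi_P$ depends only on $A$, and we denote it by $s_A$. It is the product over $A$ of the signs that define the cut.

We first show that small $\sigma$ forces the model to be close to a signs model in which the two parity classes may have different parameters.

\begin{lemma}\label{lem:rigid}
There are $m_0,m_1\in(0,1]$ with $m_0m_1=2p-1$ such that the following holds. Let $\mu'$ be the signs model in which even vertices have mean sign $m_0$ and odd vertices have mean sign $m_1$. Then $|\E\psi_P-\E_{\mu'}\psi_P|\le C^N\sigma$ for every edge set $P$.
\end{lemma}
\begin{proof}
Write $\approx$ for equality up to $C^N\sigma$, and put $\varrho=2p-1$. For each vertex set $A$ of even size, fix an $A$-join $P$ and let $e(A)=\E\psi_P$. Up to $\approx$, the choice of join does not matter. So if $A$ and $B$ have vertex-disjoint joins, then $e(A\cup B)\approx e(A)e(B)$.

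Let $vv'v''$ be a path that avoids $u$. As $Q_n$ is 3-connected, we can split $\{u,v,v',v''\}$ into pairs with disjoint joins in two ways, which gives
\[
 e(\{u,v\})\,\varrho\approx e(\{u,v,v',v''\})\approx e(\{u,v''\})\,\varrho.
\]
Any two vertices of equal parity other than $u$ are joined by a sequence of such paths. So, up to $\approx$, the value of $e(\{u,v\})$ depends only on the parities of $u$ and $v$. It is $\varrho$ for opposite parities. Call it $\lambda_0$ for two even vertices and $\lambda_1$ for two odd vertices. Using paths of length two, we may take $\lambda_0,\lambda_1\in[1-4q,1]$.

Consider four vertices on a Hamilton cycle, in the order even, even, odd, odd. Pairing them in two ways gives $\lambda_0\lambda_1\approx\varrho^2$. Hence $m_0=\max\{\sqrt{\lambda_0},\varrho\}$ and $m_1=\varrho/m_0$ satisfy $m_i^2\approx\lambda_i$. This proves the lemma for joins of pairs. For general $A$, pair up consecutive members along the Hamilton cycle.
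\end{proof}

Write $a=(1+m_0)/2$ and $b=(1+m_1)/2$. Then $ab+(1-a)(1-b)=p$ and $ab\ge\theta^2\ge p/2$. By convexity,
\begin{equation}\label{eq:twoparam}
 \Prb_{\mu'}(Q_n\text{ is connected})=(ab)^{N/2}+(p-ab)^{N/2}\ge g_N.
\end{equation}

\begin{lemma}\label{lem:q3}
If $n=3$, then the cube is connected with probability at least $g_8+\sigma/4$.
\end{lemma}
\begin{proof}
We first work with functions on cuts. Let $V$ be the space spanned by $1$, the functions $s_{\{u,v\}}$ for edges $uv$, and the products $(1-s_A)(1-s_B)$ for which $A$ and $B$ have vertex-disjoint joins. Modulo $V$, we have $s_{A\cup B}\equiv s_A+s_B$ for such $A$ and $B$.

Repeat the proof of Lemma~\ref{lem:rigid} with this additive relation. It shows that, modulo $V$, each $s_A$ is one fixed function multiplied by the number of even vertices of $A$ minus the number of odd ones. By symmetry, the average of $s_A$ over all $A$ of even size lies in $V$. This average is the indicator of the empty cut.

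Averaging over the automorphisms of $Q_3$, we obtain an identity on cuts of the form
\[
 \one_{\text{connected}}=c+c'|F|+\Psi.
\]
Here $\Psi$ is a fixed linear combination of products $(1-\psi_P)(1-\psi_{P'})$ with $P$ and $P'$ vertex-disjoint. This formula defines $\Psi$ for every $F$. It vanishes when all closed edges share a vertex, since $P$ or $P'$ avoids that vertex. Evaluating on the empty cut and on the cut around one vertex gives $c=1$ and $c'=-1/3$.

Let $D=\one_{\text{connected}}-(1-|F|/3+\Psi)$, which vanishes on cuts. The probability that some closed edge is vertex-disjoint from some odd face is $O(q\sigma)$. Suppose that this does not happen and that $F$ is not a cut. We show that $D\ge1/3$.

The face opposite an odd face has no closed edge. The number of odd faces is even, so there are exactly two, and they share an edge $uv$. Changing the state of $uv$ turns $F$ into a cut, and the two opposite faces show that the other six vertices lie on one side of it. So there are three cases. If $F=\{uv\}$, then $D=1/3$. If $F$ consists of the two other edges at $u$, or at $v$, then $D=2/3$. Otherwise $F$ consists of all five edges that meet $\{u,v\}$. In this case $\Psi$ takes the same value as on the cut $F\setminus\{uv\}$, since a product in which one join contains $uv$ vanishes on both. So $D=1/3$.

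It follows that $\E D\ge\sigma/3-O(q\sigma)$. The expectation of each product in $\Psi$ factorises, both in our model and in $\mu'$. Each factor is $O(q)$, and by Lemma~\ref{lem:rigid} it differs by $O(\sigma)$ between the two models. Hence $\E\Psi=\E_{\mu'}\Psi+O(q\sigma)$. Since $\E|F|$ is the same in both models, the result follows from~\eqref{eq:twoparam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We show by induction on $n$ that $Q_n$ is connected with probability at least $g_N+2^{-N}\sigma$. The case $n=3$ is Lemma~\ref{lem:q3}.

For $n\ge4$, split the cube into halves of size $K=N/2$, so that one half contains a 4-cycle attaining $\sigma$. Let $W$ be the probability that both halves are connected and all $K$ edges between them are closed. By induction, the cube is connected with probability at least $g_K(g_K+2^{-K}\sigma)-W$. As $\theta(1-\theta)=q/2$, we have $g_N=g_K^2-2(q/2)^K$. Since $K\ge8$ and $q$ is small, it is enough to prove that
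\begin{equation}\label{eq:W}
 W\le2(q/2)^K+C^Kq^{K-4}\sigma.
\end{equation}
In $\mu'$, the corresponding probability is $W'=2\big(a(1-b)\cdot b(1-a)\big)^{K/2}$. This is at most $2(q/2)^K$, because $a(1-b)+b(1-a)=q$.

Let $v_1\dots v_K$ be a Hamilton cycle of one half, and let $\phi_i$ indicate that the edge from $v_i$ to the other half is closed. A 4-cycle meets at most four of these edges. So for every set $I$ of indices,
\begin{equation}\label{eq:noncut}
 \Prb(F\text{ is not a cut and }\phi_i=1\text{ for all }i\in I)\le N^2q^{|I|-4}\sigma.
\end{equation}
Up to an error $N^2q^{K-4}\sigma$, the probability $W$ is therefore
\[
 \E\bigg[\prod_{i\le K}\phi_i\prod_{i<K}\frac{1+\psi_{\{v_iv_{i+1}\}}}2\bigg].
\]
Expanding the second product writes this as an average over the partitions of $[K]$ into intervals. By 1-independence, each term is the product, over its intervals $[i,j]$, of
\[
 h_{ij}=\E[\psi_{v_i\dots v_j}\phi_i\cdots\phi_j].
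\]
The same formula gives $W'$ exactly, in terms of the corresponding quantities $h'_{ij}$. Both $|h_{ij}|$ and $|h'_{ij}|$ are at most $q^{j-i+1}$, and $h_{ii}=h'_{ii}=q$.

For $i<j$, replace the arc $v_i\dots v_j$ by the other arc $P$ of the cycle. This changes nothing on cuts, and $P$ avoids $v_{i+1},\dots,v_{j-1}$. So by~\eqref{eq:noncut},
\[
 h_{ij}=q^{j-i-1}\,\E[\psi_P\phi_i\phi_j]+O(N^2q^{j-i-3}\sigma),
\]
and the same holds in $\mu'$ with no error. The function $\psi_P\phi_i\phi_j$ is a signed average of four functions of the form $\psi_{P'}$. Lemma~\ref{lem:rigid} now gives $|h_{ij}-h'_{ij}|\le C^Kq^{j-i-3}\sigma$. Replacing the factors of each term one at a time, we obtain $|W-W'|\le C^Kq^{K-4}\sigma$. This proves~\eqref{eq:W}.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:cube} leaves a factor $e^{o(2^n)}$ undetermined, and we expect that there is no such factor. This would complete the answer to Problem~\ref{prob:signs} in high dimensions.

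\begin{conjecture}
For every $p>4-2\sqrt3$ and all large $n$, we have $f(Q_n,p)=\theta^{2^n}+(1-\theta)^{2^n}$.
\end{conjecture}

Below $p^*$, the hypercube and the larger grids may behave differently. The proof of Theorem~\ref{thm:grid}(i) needs a layer of fixed colour on each side of the two middle layers. The hypercube has no room for these, and the model of Section~\ref{sec:upper} on $Q_n$ is connected with positive probability. The bounds on the threshold $p(n)$ now stand at
\[
 \tfrac12\le\liminf_{n\to\infty}p(n)\le\limsup_{n\to\infty}p(n)\le4-2\sqrt3,
\]
where the lower bound comes from a construction in~\cite{BB}.

\begin{problem}
Does $p(n)$ tend to $1/2$? More generally, what is $\lim_{n\to\infty}f(Q_n,p)^{1/2^n}$ for $1/2<p\le4-2\sqrt3$, if it exists?
\end{problem}

Finally, our use of compactness gives no explicit value for the dimension $n_0$ in Theorem~\ref{thm:grid}, and it would be interesting to find a reasonable one.

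\end{document}
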